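\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Sig{\Sigma}
\newcommand\Om{\Omega}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Riesz bases of exponentials for zonotopes]
{A short proof that zonotopes have Riesz bases of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Debernardi and
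Lev that a centrally symmetric convex polytope in $\R^d$, with centrally
symmetric faces of all dimensions, admits a Riesz basis of exponentials.
The main step is to subtract a nilpotent shift from the identity
operator, which puts the exponential system in triangular form.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
For which bounded sets $\Om \subset \R^d$ of positive measure can every
function in $L^2(\Om)$ be expanded, in a unique and stable way, with
respect to a system of exponentials
\[
E(\Lam) = \{e_\lam\}_{\lam \in \Lam}, \qquad
e_\lam(z) = e^{2\pi i \dotprod{\lam}{z}},
\]
with frequencies in a suitable set $\Lam \subset \R^d$?

Orthogonal expansions, whose study began with Fuglede \cite{Fug74}, are
seldom available: a convex body has an orthogonal basis of exponentials
only when it tiles the space by translations \cite{LM22}. One therefore
asks for a \emph{Riesz basis}, that is, a system which some bounded
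invertible operator carries to an orthonormal basis. Riesz bases of
exponentials exist for finite unions of intervals \cite{KN15} and of
axis-parallel boxes \cite{KN16}, but not for every set \cite{KNO23}.
Recent preprints of Wan \cite{Wan26} and Ortega-Cerd\`a \cite{Ort26} show
that they do not exist for the disk or the triangle.

\subsection{}
The purpose of this note is to give a simple proof of the following
theorem.

\begin{thm}[Debernardi and Lev \cite{DL22}]
\label{thm:main}
Suppose that a convex polytope $\Om \subset \R^d$ has a center of
symmetry, and that so does each of its faces, in every dimension. Then
$L^2(\Om)$ has a Riesz basis of the form $E(\Lam)$ with
$\Lam \subset \R^d$.
\end{thm}

Earlier results required the vertices of $\Om$ to lie on a lattice. Under
this restriction the planar case is due to Lyubarskii and Rashkovskii
\cite{LR00}, with another proof by Walnut \cite{Wal17}, and the
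higher-dimensional case to Grepstad and Lev \cite{GL14} (see also
\cite{Kol15}).

The proof in \cite{DL22} develops a technique of \cite{BFW06},
\cite{Wal17}. It passes to the Fourier transform, and its main lemma
decomposes every function in the Paley--Wiener space of $\Om$ as
$G + H \sin \pi y$, where $G$ and $H$ have smaller spectra. The
frequencies are then shown to form a set of uniqueness and a set of
interpolation. The argument also relies on the Paley--Wiener stability
theorem, on the Bessel inequality for uniformly discrete sets, and on a
lemma about cylindric sets, proved by checking a sampling inequality and
an interpolation inequality.

\subsection{}
Our proof stays in $L^2(\Om)$ and uses no analysis beyond Fourier series
on an interval and the Neumann series. Write $\Om = A + [0,u]$, where $A$
is a smaller polytope of the same kind, and consider the operator
\[
f(z) \longmapsto f(z) - \mathbf{1}_A(z) \, f(z+u).
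\]
It is invertible, simply because the truncated shift is nilpotent. It
annihilates the $u$-periodic exponentials on $A$, and multiplies every
other exponential there by a nonzero constant. The basis property can
thus be read off from a triangular $2 \times 2$ matrix. No decomposition
has to be constructed, and there is no need to verify uniqueness and
interpolation. The stability theorem is not needed either: we move
frequencies only by one fixed vector, and this amounts to multiplication
by a function close to $1$. The lemma on cylindric sets reduces to a
change of variables.

The plan of removing one segment at a time, and of moving the old
frequencies away from the hyperplanes that carry the new ones, is taken
from \cite{DL22}. Up to normalization, the operator above is the adjoint
of the map $(G,H) \mapsto G + H \sin \pi y$ used there. The principle
that a small perturbation of a basis is again a basis goes back to
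\cite{PW34}. Our contribution is the direct argument of
Section~\ref{sec:layer}, which does not use any result of these papers.


\section{Preliminaries}

\subsection{Riesz bases}
The \emph{synthesis operator} of a countable system $\{f_j\}_{j \in J}$
in a Hilbert space $H$ sends a finitely supported sequence $c = \{c_j\}$
to $\sum c_j f_j$. By definition, the system is a Riesz basis exactly
when this operator extends to an isomorphism (a bounded operator with a
bounded inverse) of $\ell^2(J)$ onto $H$. In particular, isomorphisms
carry Riesz bases to Riesz bases.

Whether $L^2(\Om)$ has a Riesz basis of exponentials is not affected by
an invertible affine change of variables, since such a change turns each
exponential into a unimodular multiple of an exponential.

\subsection{Zonotopes}
The \emph{zonotope} generated by vectors $u_1, \dots, u_n \in \R^d$ is
the Minkowski sum of segments
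\begin{equation}
\label{eq:zonotope}
[0,u_1] + \dots + [0,u_n]
= \Big\{ \sum_{j=1}^n t_j u_j \, : \, 0 \le t_j \le 1 \Big\}.
\end{equation}
It has nonempty interior if the generators span $\R^d$, and measure zero
otherwise. As in \cite{DL22}, the hypothesis of Theorem~\ref{thm:main}
enters through a classical fact of convex geometry. This is the only
result that we quote.

\begin{prop}[{see \cite[Theorem 3.5.2]{Sch14}}]
\label{prop:zonotope}
If a convex polytope and all of its faces are centrally symmetric, then
the polytope is a translate of a zonotope \eqref{eq:zonotope}.
\end{prop}


\section{Adding a layer to a set}
\label{sec:layer}

\subsection{}
The following lemma, in which convexity plays no role, is the heart of
the proof.

\begin{lem}
\label{lem:layer}
Let a bounded set $\Om \subset \R^d$ be the disjoint union of measurable
sets $A$ and $\Sig$, where $A$ has nonempty interior, and let $u$ be a
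unit vector such that $A + u \subset \Om$. Assume that
\begin{enumerate}
\item[(i)] $L^2(A)$ has a Riesz basis $E(\Lam)$;
\item[(ii)] $L^2(\Sig)$ has a Riesz basis $E(\Gam)$ such that
$\dotprod{\gam}{u} \in \Z$ for all $\gam \in \Gam$.
\end{enumerate}
Then $L^2(\Om)$ has a Riesz basis of exponentials.
\end{lem}

A related result of Lee \cite[Theorems 1 and 4]{Lee22} combines two bases
under the stronger condition $A + u \subset \Sig$, assuming also the
separation \eqref{eq:sep} below.

\subsection{}
\emph{Proof of Lemma~\ref{lem:layer}}.
Let $T: \ell^2(\Lam) \to L^2(A)$ and $S: \ell^2(\Gam) \to L^2(\Sig)$ be
the synthesis operators of the two given bases.

\emph{Step 1. We may assume that}
\begin{equation}
\label{eq:sep}
\inf_{\lam \in \Lam} |1 - e_\lam(u)| > 0.
\end{equation}
Indeed, given $0 < \eta < \frac14$, put $\lam' = \lam + 2\eta u$ if
$\dist(\dotprod{\lam}{u}, \Z) < \eta$, and $\lam' = \lam$ otherwise. Then
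$\dist(\dotprod{\lam'}{u}, \Z) \ge \eta$ for all $\lam \in \Lam$, so the
new frequencies satisfy \eqref{eq:sep}. If $P$ is the orthogonal
projection of $\ell^2(\Lam)$ onto the coordinates that were moved, then
the synthesis operator $T'$ of $\{e_{\lam'}\}$ in $L^2(A)$ is given by
\[
T'c = Tc + (e_{2\eta u} - 1) \cdot TPc .
\]
Hence $\|T' - T\| \le \|T\| \sup_A |e_{2\eta u} - 1|$, which tends to
zero with $\eta$ because $A$ is bounded. For small $\eta$, the Neumann
series shows that $T'$ is an isomorphism. We fix such an $\eta$ and
replace $\Lam$, $T$ by $\{\lam'\}$, $T'$.

\emph{Step 2. The nilpotent shift.}
Since $A + u \subset \Om$, the formula
\[
(Nf)(z) =
\begin{cases}
0, & z \in \Sig, \\
f(z+u), & z \in A,
\end{cases}
\]
defines an operator on $L^2(\Om)$ of norm at most $1$. The function
$N^m f$ vanishes at $z$ unless both $z$ and $z + mu$ lie in $\Om$. So
$N^m = 0$ for $m > \diam \Om$, and $U := I - N$ is an isomorphism, with
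inverse $I + N + \dots + N^{m-1}$. For every $\xi \in \R^d$ we have
\begin{equation}
\label{eq:U}
U e_\xi = e_\xi \quad \text{on } \Sig, \qquad
U e_\xi = (1 - e_\xi(u)) \, e_\xi \quad \text{on } A.
\end{equation}

\emph{Step 3. The triangular form.}
By (ii) we have $e_\gam(u) = 1$ for $\gam \in \Gam$, so $\Gam$ and $\Lam$
are disjoint by \eqref{eq:sep}. According to \eqref{eq:U}, the synthesis
operator of the system $\{U e_\xi\}$, $\xi \in \Gam \cup \Lam$, is
\begin{equation}
\label{eq:matrix}
\begin{pmatrix} S & R \\ 0 & TD \end{pmatrix} : \;
\ell^2(\Gam) \oplus \ell^2(\Lam) \longrightarrow L^2(\Sig) \oplus L^2(A)
= L^2(\Om).
\end{equation}
Here $D$ multiplies the coordinate $c_\lam$ by $1 - e_\lam(u)$, and $R$
is the synthesis operator of $E(\Lam)$ in $L^2(\Sig)$. The diagonal
entries $S$ and $TD$ are isomorphisms, the latter by \eqref{eq:sep}. The
entry $R$ is bounded, since $\Sig$ can be covered by finitely many
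translates $A + v$, and on each of them
\[
\Big\| \sum c_\lam e_\lam \Big\|_{L^2(A+v)}
= \Big\| \sum c_\lam e_\lam(v) \, e_\lam \Big\|_{L^2(A)}
\le \|T\| \, \|c\|.
\]
The triangular matrix \eqref{eq:matrix} is therefore an isomorphism. Thus
$\{U e_\xi\}$ is a Riesz basis in $L^2(\Om)$, and so is its image
$E(\Gam \cup \Lam)$ under $U^{-1}$.
\qed


\section{Riesz bases for zonotopes}

In view of Proposition~\ref{prop:zonotope}, Theorem~\ref{thm:main}
follows from the next statement. (For a polytope of measure zero there is
nothing to prove.)

\begin{thm}
If $u_1, \dots, u_n$ span $\R^d$, then the zonotope $\Om$ which they
generate admits a Riesz basis of exponentials.
\end{thm}

\begin{proof}
We use induction on $n$, for all dimensions at once. If $d = 1$, as must
be the case when $n = 1$, then $\Om$ is an interval and ordinary Fourier
series give the result. Let $d \ge 2$. After reordering the generators
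and making a linear change of variables, we may take $u_n$ to be
$u = (0, \dots, 0, 1)$. We write the points of $\R^d$ as $(x,y)$, with
$x \in \R^{d-1}$ and $y \in \R$.

Let $A$ be the zonotope generated by $u_1, \dots, u_{n-1}$, and let $\Pi$
be its image under the projection $(x,y) \mapsto x$. Then $\Pi$ is
generated by $n-1$ vectors spanning $\R^{d-1}$, so by induction
$L^2(\Pi)$ has a Riesz basis $E(\Gam_0)$. Put $\Gam = \Gam_0 \times \Z$.
Expansion in Fourier series with respect to $y$ identifies
$L^2(\Pi \times [0,1))$ with an orthogonal sum of copies of $L^2(\Pi)$,
and the synthesis operator of $E(\Gam)$ with the sum of copies of that of
$E(\Gam_0)$. Hence $E(\Gam)$ is a Riesz basis in $L^2(\Pi \times [0,1))$.

As $A$ is compact and convex, its section over a point $x \in \Pi$ is an
interval $[a(x), b(x)]$. The section of $\Om = A + [0,u]$ is then
$[a(x), b(x)+1]$, so that
\[
\Sig := \Om \setminus A
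= \{ (x,y) : x \in \Pi, \; b(x) < y \le b(x) + 1 \}
\]
(see Figure~\ref{fig:layer}). The map $(x,y) \mapsto (x, y \bmod 1)$ is
thus a bijection of $\Sig$ onto $\Pi \times [0,1)$. It preserves measure,
being a translation on each of the pieces $\Sig \cap \{k \le y < k+1\}$,
and it leaves every function of $E(\Gam)$ unchanged. Therefore $E(\Gam)$
is a Riesz basis in $L^2(\Sig)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!35] (0,0) -- (2,2) -- (5,3) -- (7,2) -- (7,3.2)
  -- (5,4.2) -- (2,3.2) -- (0,1.2) -- cycle;
\draw (0,0) -- (2,-1) -- (5,0) -- (7,2) -- (7,3.2)
  -- (5,4.2) -- (2,3.2) -- (0,1.2) -- cycle;
\draw (0,0) -- (2,2) -- (5,3) -- (7,2);
\draw[-stealth] (7.6,2) -- (7.6,3.2) node[midway,right] {$u$};
\draw[very thick] (0,-1.6) -- (7,-1.6) node[midway,below] {$\Pi$};
\node at (3.5,1) {$A$};
\node at (3.5,3.1) {$\Sig$};
\end{tikzpicture}
\caption{The zonotope $\Om$ consists of the zonotope $A$ and a layer
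$\Sig$ of height one.}
\label{fig:layer}
\end{figure}

If $u_1, \dots, u_{n-1}$ do not span $\R^d$, then $A$ has measure zero,
so $L^2(\Om) = L^2(\Sig)$ and we are done. Otherwise $A$ has nonempty
interior, and by induction $L^2(A)$ has a Riesz basis of exponentials.
Since $A + u \subset \Om$ and $\dotprod{\gam}{u} \in \Z$ for all
$\gam \in \Gam$, Lemma~\ref{lem:layer} provides a Riesz basis of
exponentials in $L^2(\Om)$.
\end{proof}


\end{document}
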